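# Worst-case effects of matter density uncertainties on neutrino oscillations in the Earth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the range of the appearance probability over all density profiles within given limits. For three flavors and any CP phase, we prove that varying the mean density gives this range exactly around the first oscillation maximum, and that it underestimates the effect of small uncertainties at the second. For one mass scale, we find the range and the extremal profiles explicitly.

## 1. Introduction

Long baseline neutrino experiments depend, through the matter effect [1], on a density profile that is known only to a few percent. Jacobsson, Ohlsson, Snellman, and Winter [2,3] compared three models of this uncertainty: a single perturbation, random fluctuations, and a mean density fitted together with the oscillation parameters. They found errors proportional to the length times the amplitude of a perturbation. Since fluctuations partly average out, they argued that a 5% error on the mean density should be conservative.

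Numerical studies have since supported the one-parameter description for neutrino factories [4,5], DUNE [6], and T2HK(K) [7]. On the other hand, higher Fourier modes matter at low energies [8], and recent simulations find sizable biases beyond about 5000 km [9]. The linear response to the density has been computed analytically [3,10] and by automatic differentiation [11]. All of these works treat selected profiles, random ensembles, or first order in the perturbation. To our knowledge, it has not been determined when the mean density method covers *every* admissible profile, or what the worst case is when it does not.

We address both questions, taking the three models in turn. We do not expand in the density perturbation, and the three-flavor bounds hold to all orders in $\theta_{13}$ and $\Delta m^2_{21}$. Proofs of the theorems are in the appendices. All numbers are evaluations of the displayed formulas.

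## 2. A single perturbation

Let $P[V]$ be the $\nu_\mu\to\nu_e$ probability for a bounded measurable potential $V(x)=\pm\sqrt2G_Fn_e(x)$ on $[0,L]$, with the lower sign for antineutrinos. The channel $\nu_e\to\nu_\mu$ follows by reversing the profile and the sign of $\delta_{CP}$. Diagonalizing the $\mu\tau$ block of the Hamiltonian gives a density-independent basis $(e,\odot,a)$ in which

$$H(x)=\begin{pmatrix}h+V(x)&g&b\\ g&d_\odot&0\\ b&0&d_a\end{pmatrix},\qquad b>0,\quad g\ge0. \tag{1}$$

The solar coupling $g$ vanishes for $\Delta m_{21}^2=0$. We define $r=g/b$, $B=\sqrt{b^2+g^2}$, and $s=|\langle a|\nu_\mu\rangle|$. For a constant potential $V_0$, we put

$$k=d_a-h-V_0,\qquad \omega=\sqrt{k^2+4b^2},\qquad \phi=\omega L/2 .$$

Any two profiles satisfy (Appendix A)

$$|P[\tilde V]-P[V]|\le 2B^2\int_0^Lx(L-x)\,|\tilde V-V|\,dx. \tag{2}$$

Our first result also fixes the sign of the change and bounds it from below. We write $\operatorname{sinc}z=\sin z/z$.

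**Theorem 1.** *Let $k\ne0$ and $\phi<\pi$. Consider the band of profiles $|V(x)-V_0|\le w_0+w_1(x)$ with $w_0,w_1\ge0$, and put*

$$M=\frac{|k|L}{2}\operatorname{sinc}^2\phi,\qquad M'=\frac{|k|}{\omega}\sin\phi\,\operatorname{sinc}^2\frac\phi2,$$

$$\eta=\frac{r\,(1+r+\sqrt{1+r^2})}{2s^2}+\frac{r^2bL}{2}+D,\qquad D=\frac{w_0L}{2}+\int_0^Lw_1\,dx .$$

*Let $C_-=2s^2b^2(M-\eta)$ and $C_+=2s^2b^2(M'+\eta)$. Then any two profiles $V\le\tilde V$ in the band satisfy*

$$C_-I\le \operatorname{sgn}(k)\,\big(P[\tilde V]-P[V]\big)\le C_+I,\qquad I=\int_0^Lx(L-x)(\tilde V-V)\,dx. \tag{3}$$

*In particular, if $M>\eta$, adding matter anywhere on the baseline moves $P$ in the same direction.*

For a short bump of length $\lambda$ and height $\Delta V$ at $x_0$, we have $I\simeq x_0(L-x_0)\lambda\Delta V$. Equation (3) is therefore a two-sided, non-perturbative form of the product law of Refs. [2,3].

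To apply the theorem, we take $\sin^2\theta_{13}=0.022$, $\sin^2\theta_{12}=0.307$, $\sin^2\theta_{23}\ge0.43$, $\Delta m^2_{21}=7.5\times10^{-5}\,\mathrm{eV}^2$, $|\Delta m^2_{ee}|=2.5\times10^{-3}\,\mathrm{eV}^2$, and $Y_e=1/2$. Here $\Delta m^2_{ee}=\Delta m^2_{31}-s_{12}^2\Delta m^2_{21}$. After $\theta_{23}$ and $\delta_{CP}$ are rotated away, the vacuum Hamiltonian is, up to a multiple of the identity (cf. Ref. [12]),

$$\begin{pmatrix}\Delta s_{13}^2&yc_{13}&\Delta s_{13}c_{13}\\ yc_{13}&\Delta_{21}\cos2\theta_{12}&-ys_{13}\\ \Delta s_{13}c_{13}&-ys_{13}&\Delta c_{13}^2\end{pmatrix},$$

with $\Delta=\Delta m^2_{ee}/2E$, $\Delta_{21}=\Delta m^2_{21}/2E$, and $y=\Delta_{21}s_{12}c_{12}$. A rotation by less than 0.0022 rad and a rephasing bring it to the form (1). Hence, for every $\delta_{CP}$ and both mass orderings,

$$r\le0.096,\qquad s^2\ge0.427, \tag{4}$$

and $\eta\le0.241+D$ whenever $bL\le1$. In units of km, GeV, and g/cm³,

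$$|k|L/2=\left|3.028\times10^{-3}L/E\mp0.967\times10^{-4}\rho_0L\right|,\qquad bL=9.29\times10^{-4}L/E .$$

The two signs cover neutrinos and antineutrinos in both orderings.

On either side of the resonance, $|k|$ is affine and $\phi$ is convex in $1/E$. Since $\ln\operatorname{sinc}$ is concave and decreasing on $(0,\pi)$, $\ln M$ is concave in $1/E$. It thus suffices to check $M>\eta$ at the ends of an energy window. With $w_1=0$, this gives the following windows, valid for both signs.

| Setup | $L$ (km) | $\rho_0$ (g/cm³) | Band | $E$ (GeV) | $M\ge$ | $\eta\le$ |
|---|---|---|---|---|---|---|
| T2K, T2HK | 295 | 2.6 | ±20% | 0.45–2.4 | 0.28 | 0.26 |
| NOvA | 810 | 2.85 | ±20% | 1.35–4.2 | 0.33 | 0.29 |
| DUNE | 1285 | 2.85 | ±20% | 2.3–5 | 0.33 | 0.32 |
| Neutrino factory | 3000 | 3.3 | ±10% | ≥ 16 | 0.36 | 0.34 |

In the matter-enhanced channel, the DUNE window extends down to 1.7 GeV. Each row leaves room for a 10 km anomaly of 100% contrast, which adds less than 0.007 to $\eta$.

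## 3. Random density fluctuations

Divide the baseline into $n$ cells of length $\lambda=L/n$. Add independent shifts $v_i$ of variance $\sigma^2$, one per cell, to an arbitrary reference profile. Assume only that all realizations lie in a band with $M>\eta$. Then the exact probability obeys

$$C_-\frac{\sigma L^3}{6}F_n\le\sqrt{\operatorname{Var}P}\le C_+\frac{\sigma L^3}{6}F_n,\qquad F_n^2=\frac{6}{5n}-\frac1{n^3}+\frac{4}{5n^5}. \tag{5}$$

To see this, let $I_i$ be the integral of $x(L-x)$ over cell $i$. Direct summation gives $\sum_iI_i^2=(L^3F_n/6)^2$. Let $P_i$ be the probability with $v_i$ replaced by an independent copy $v_i'$. The Efron–Stein inequality [13], $\operatorname{Var}P\le\frac12\sum_i\langle(P-P_i)^2\rangle$, together with Eq. (3) gives the upper bound. Equation (3) also gives

$$|\operatorname{Cov}(P,v_i)|=\tfrac12\left|\langle(P-P_i)(v_i-v_i')\rangle\right|\ge C_-I_i\sigma^2 .$$

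Bessel's inequality, $\operatorname{Var}P\ge\sum_i\operatorname{Cov}(P,v_i)^2/\sigma^2$, then gives the lower bound.

A coherent shift has $F_1=1$, and four cells have $F_4=0.53$, comparable to the suppression reported in Ref. [2] for a different ensemble. For short independent cells, the error scales as $\sigma\sqrt\lambda$ rather than $\sigma\lambda$. The lower bound shows that interference between layers cannot make it fall faster.

## 4. Mean density as fit parameter

Let $V_r$ be a reference profile, such as PREM, and suppose that

$$|V(x)-V_r(x)|\le w(x)=\varepsilon|V_r(x)|. \tag{6}$$

The mean density method replaces this set by the family $(1+t)V_r$ with $|t|\le\varepsilon$. We call the method *exact* for an observable if both sets give the same range of values.

### 4.1 The first oscillation maximum

Suppose the set (6) lies within a band of Theorem 1 with $M>\eta$. By monotonicity, $(1\pm\varepsilon)V_r$ are the global extremizers of $P$. By continuity, the family takes all values in between. **The method is therefore exact throughout the tabulated windows, for every $\delta_{CP}$ and both orderings.** The same holds for any event rate $Q=\int f(E)P\,dE$ with $f\ge0$ supported in the window.

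In the first three rows, $k$ has the same sign for neutrinos and antineutrinos, while $V$ has opposite signs. The two rates thus move in opposite directions when matter is added, and the method is exact for the CP asymmetry $(Q-\bar Q)/(Q+\bar Q)$ as well. The values of $\delta_{CP}$ compatible with a measured interval for this asymmetry are the same whether one varies the normalization or the entire profile.

### 4.2 Arbitrary energies

Let $S$ be the evolution operator, $\psi(x)=S(x,0)|\nu_\mu\rangle$, and $\chi(x)=S(x,L)|\nu_e\rangle$. Define the two-component vectors $Y_j=\psi_j\psi_e^*$ and $X_j=\chi_j\chi_e^*$, where $j=\odot,a$. The response to the density is

$$K(x)=\frac{\delta P}{\delta V(x)}=2\operatorname{Im}(Y^\dagger X). \tag{7}$$

From the reference profile alone, construct $V^\pm=V_r\pm w\operatorname{sgn}K_r$, with $\operatorname{sgn}0=1$, and

$$\delta_Y=\int_0^xw|Y_r|,\qquad \delta_X=\int_x^Lw|X_r|,\qquad R=2\big(|X_r|\delta_Y+|Y_r|\delta_X+\delta_X\delta_Y\big).$$

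**Theorem 2.** *For any energy, baseline, and reference profile, the extrema of $P$ over the set (6) satisfy*

$$0\le P_{\max}-P[V^+]\le G,\qquad 0\le P[V^-]-P_{\min}\le G,$$

$$G=2\int_0^Lw\,\max(R-|K_r|,0)\,dx. \tag{8}$$

*If $K_r$ has only simple zeros, then $G=O(\varepsilon^3)$. If its only zeros are simple ones at $0$ and $L$, then $G=0$ for small $\varepsilon$ and the method is exact. If $K_r$ changes sign and $V_r$ vanishes nowhere, the method underestimates the range for all small $\varepsilon$.*

Three propagations thus give the worst case with a guaranteed error. The bound (8) also applies to a linear combination $\sum_ic_iP_i$ of probabilities, such as the linearized estimator of $\delta_{CP}$ in a spectral fit. One uses $\sum_i\pm c_iK_i$, with the minus sign for antineutrinos, and $\sum_i|c_i|R_i$.

The last case of the theorem occurs for physical parameters. Appendix B shows that, for constant $V_r$ and under (4), $K_r$ changes sign whenever $\phi=3\pi/2$ and $2b/\omega\le1/3$. These conditions hold at the second maximum of DUNE, at $E\simeq0.81$ and $0.93$ GeV for the two signs. **There, for small $\varepsilon$, the method is not conservative for any value of $\delta_{CP}$.**

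### 4.3 The exact range for one mass scale

For $\Delta m^2_{21}=0$ and constant density limits, the problem can be solved completely. In this case $P=\sin^2\theta_{23}\,p$, where $p$ is the transition probability for the Hamiltonian $\frac12[m\sigma_x+u(x)\sigma_z]$, with

$$m=2b,\qquad u(x)=\pm\left[\frac{\Delta m^2_{31}}{2E}\cos2\theta_{13}-V(x)\right].$$

The overall sign of $u$ does not affect $p$. We choose it so that the band is $u_1\le u(x)\le u_2$, with $u_1<u_2$ and $|u_1|\le u_2$.

Let $p_c(u)$ be the probability at constant $u$. Let $\omega_i=\sqrt{u_i^2+m^2}$, let $T_i=2\pi/\omega_i$ be the two oscillation lengths, and let $N=\lfloor L/T_2\rfloor$. For $u_1>0$ and $0\le\alpha\le\pi$, define

$$\ell_i(\alpha)=\arctan\frac{m\sin\alpha}{u_i},\qquad t_i(\alpha)=\int_0^\alpha\frac{2u_i\,d\alpha'}{u_i^2+m^2\sin^2\alpha'}=\frac{2}{\omega_i}\arg\big(u_i\cos\alpha+\mathrm i\,\omega_i\sin\alpha\big). \tag{9}$$

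**Theorem 3.** *(a) If $mL\le\pi$ and $L\le T_2$, then $p_{\min}=p_c(u_2)$ and $p_{\max}=p_c(\max(u_1,0))$.*

*(b) If $u_1u_2\ge m^2$ and $N(u_2-u_1)<u_1$, then*

$$p_{\max}=\max_n\,\sin^2\big[(n+1)\ell_1(\alpha_n)-n\ell_2(\alpha_n)\big]. \tag{10}$$

*Here $n\ge0$ runs over the integers with $nT_2<L<(n+1)T_1$, and $\alpha_n$ is the unique root of $(n+1)t_1-nt_2=L-nT_2$. Furthermore, $p_{\min}=0$ if $L\le NT_1$, and otherwise*

$$p_{\min}=\sin^2\big[(N+1)\ell_2(\beta)-N\ell_1(\beta)\big], \tag{11}$$

*where $\beta$ is the unique root of $(N+1)t_2-Nt_1=L-NT_1$.*

*The maximum is attained by $n+1$ layers of $u_1$, each of length $t_1(\alpha_n)$, separated by $n$ layers of $u_2$, each of length $T_2-t_2(\alpha_n)$. The minimum (11) is attained likewise, with $1\leftrightarrow2$ and $(n,\alpha_n)\to(N,\beta)$.*

For a ±5% band, the two cases cover **all energies**, provided $|V_r|L\le2\pi$ and $\tan2\theta_{13}\le0.32$. This includes the 7400 km baseline of Ref. [2] for densities up to 4.3 g/cm³. Indeed, we then have $(u_2-u_1)L\le0.2\pi$, and there are two possibilities:

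- If $u_1<m$, some admissible $V$ has $|u|<m$, so that $m/0.32\le m+|V|$. This gives $mL<\pi$ and $u_2L<1.2\pi$, and (a) applies.
- If $u_1\ge m$, then $N(u_2-u_1)\le0.1\,\omega_2<0.15\,u_2$. For $N\ge1$ this implies $u_1>0.85\,u_2$, so (b) applies. For $N=0$ it applies trivially.

Under either hypothesis, the mean density method is exact for $L\le T_2$. In case (b), it misses the maximum for every $L\ge T_1$. Its limit of validity is thus one oscillation length in matter.

The extremal profiles are castle walls obeying the parametric resonance condition of Ref. [14]. Their enhancement of oscillations is well known. Theorem 3 identifies which of them is extremal and shows that no other profile does better.

For example, $\alpha_n=\pi/2$ corresponds to the $(n+1)$th oscillation maximum, and $\ell_i$ is then twice the mixing angle in matter. The angle in Eq. (10) exceeds $(\ell_1+\ell_2)/2$ by $(2n+1)(\ell_1-\ell_2)/2$, while constant profiles reach at most $(\ell_1-\ell_2)/2$. At the second maximum, the method therefore falls short by a factor of at least three. Nearby, at $\tan\phi=\phi$, the integral of the kernel (A.2) vanishes, and the factor diverges as $\varepsilon\to0$.

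## 5. Summary and conclusions

In explicit windows containing the first oscillation maximum of T2K, NOvA, and DUNE, the three-flavor appearance probability is monotonic in the density at every point of the baseline. This gives two-sided bounds for single perturbations and for random fluctuations. It also proves that the mean density method yields the true worst case for probabilities, rates, and the CP asymmetry. The expectation of Ref. [2] holds there for each individual profile, with no appeal to averaging.

At the second maximum, that expectation fails. The worst case is given by Theorem 3 for one mass scale, and by Theorem 2, within a computable error, for three flavors. Analyses that rely on the second maximum should test the profiles $V^\pm$ in addition to a rescaled density.

The results have three limitations. The windows of Theorem 1 are sufficient but not optimal. The explicit solution requires $\Delta m^2_{21}=0$ and constant density limits. Finally, exactness at each energy does not imply that one rescaled profile reproduces a whole spectrum, so a spectral estimator must be checked with Theorem 2.

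## Appendix A. Proof of Theorem 1

Let $\Pi=|\nu_e\rangle\langle\nu_e|$. The amplitude $A=\chi^\dagger\psi$ is independent of $x$ and varies by $\delta A=-\mathrm i\int\delta V\,\chi_e^*\psi_e\,dx$. Hence $K=2\operatorname{Im}(A^*\chi_e^*\psi_e)$. The electron term of $A^*$ contributes a real number, which leaves Eq. (7).

Since $\psi_e(0)=0$, Eq. (1) gives $|Y|\le|\psi_e|\le Bx$. Likewise, with $x'=L-x$,

$$|X_a|\le bx',\qquad |X_\odot|\le gx',\qquad |X|\le Bx'. \tag{A.1}$$

Integrating $K$ along the straight segment between two profiles proves Eq. (2).

Let a superscript 0 denote the solutions for $g=0$ and $V=V_0$ with the same boundary values. With $\theta=\omega x/2$, $\theta'=\omega x'/2$, $q=2b/\omega$, and $c=k/\omega$,

$$Y_a^0=\mathrm is^2q\sin\theta\,(\cos\theta-\mathrm ic\sin\theta),\qquad X_a^0=\mathrm iq\sin\theta'\,(\cos\theta'+\mathrm ic\sin\theta'),$$

and $X^0_\odot=0$. Therefore

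$$K^0=2s^2q^2c\,\sin\phi\,\sin\theta\,\sin\theta'=2s^2b^2xx'\,c\,\sin\phi\,\operatorname{sinc}\theta\,\operatorname{sinc}\theta'. \tag{A.2}$$

For $\theta+\theta'=\phi<\pi$, log-concavity gives $\operatorname{sinc}\phi\le\operatorname{sinc}\theta\operatorname{sinc}\theta'\le\operatorname{sinc}^2(\phi/2)$. Thus $\operatorname{sgn}(k)K^0/(2s^2b^2xx')$ lies between $M$ and $M'$.

It remains to bound $K-K^0$. The spinor $\xi=(\psi_e,\psi_a)$ obeys $\partial_x\xi=-\mathrm iH_2\xi+f$, where $H_2$ is the $(e,a)$ block of $H$ and $f=(-\mathrm ig\psi_\odot,0)$. For $\varrho=\xi\xi^\dagger$,

$$\partial_x(\varrho-\varrho^0)=-\mathrm i[H_2,\varrho-\varrho^0]-\mathrm i(V-V_0)[\Pi,\varrho^0]+f\xi^\dagger+\xi f^\dagger. \tag{A.3}$$

Consider the operator norm of the traceless part of $\varrho-\varrho^0$, which bounds its off-diagonal element. The first term on the right preserves this norm. In the second, $\|[\Pi,\varrho^0]\|=|Y^0_a|\le s^2bx$. The traceless part of $f\xi^\dagger+\xi f^\dagger$ has norm at most

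$$|f||\xi|=g|\psi_\odot|\sqrt{1-|\psi_\odot|^2}\le g/2 .$$

The same argument applies to $\chi$, integrated backward from $L$, with $|X_a^0|\le bx'$ and $|f|\le g^2x'$. We obtain

$$|Y_a-Y_a^0|\le\frac{gx}{2}+s^2bxD_1,\qquad |X_a-X_a^0|\le\frac{g^2x'^2}{2}+bx'D_2, \tag{A.4}$$

where $D_1=w_0x/2+\int_0^xw_1$ and $D_2=D-D_1$.

The solar component satisfies

$$\partial_xY_\odot=-\mathrm i(d_\odot-h-V)Y_\odot+\mathrm i\left[g(|\psi_\odot|^2-|\psi_e|^2)+b\psi_\odot\psi_a^*\right].$$

The bracket is bounded by the quadratic form $g|\psi_e|^2+g|\psi_\odot|^2+b|\psi_\odot||\psi_a|$, whose largest eigenvalue is $(g+B)/2$. Hence $|Y_\odot|\le(g+B)x/2$. We insert these estimates into

$$\tfrac12|K-K^0|\le|X_a||Y_a-Y_a^0|+|X_a-X_a^0||Y_a^0|+|X_\odot||Y_\odot| \tag{A.5}$$

and find $|K-K^0|\le2s^2b^2xx'\eta$ throughout the band. The band is convex, so integration from $V$ to $\tilde V$ proves Eq. (3). ∎

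## Appendix B. Proof of Theorem 2 and of the sign change

Apply the argument of Eq. (A.3) to the full $3\times3$ matrices $\psi\psi^\dagger$ for $V$ and $V_r$. There is now no term $f$, and $\|[\Pi,\psi_r\psi_r^\dagger]\|=|Y_r|$. Since $Y$ is part of a column of $\psi\psi^\dagger$, we get $|Y-Y_r|\le\delta_Y$. Likewise $|X-X_r|\le\delta_X$. Thus $|K-K_r|\le R$ for every admissible profile.

Each such profile has the form $V=V^+-v\operatorname{sgn}K_r$ with $0\le v\le2w$. Integration from $V^+$ to $V$ gives

$$P[V]-P[V^+]\le\int_0^Lv\,(R-|K_r|)\,dx\le G.$$

The minimum is treated in the same way.

The bounds $|Y_r|\le Bx$ and $|X_r|\le Bx'$ imply $R\le\mathrm{const}\cdot\varepsilon xx'$ for $\varepsilon\le1$. If all zeros of $K_r$ are simple, the integrand of $G$ is $O(\varepsilon^2)$ and is supported on a set of length $O(\varepsilon)$. If there are only simple zeros at the ends, then $|K_r|\ge\mathrm{const}\cdot xx'$. In that case $G=0$ for small $\varepsilon$, and $V^\pm$ are rescalings of $V_r$.

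Up to $O(\varepsilon^2)$, the true range has half-width $\varepsilon\int|K_rV_r|$, while the method gives $\varepsilon|\int K_rV_r|$. The latter is strictly smaller if $K_r$ changes sign. ∎

Now take $V=V_0$, $\phi=3\pi/2$, and $q\le1/3$. At $x=L/2$ and $x=5L/6$, Eq. (A.2) gives $K^0=-s^2q^2c$ and $+s^2q^2c$, respectively, where $|c|>0.94$. At both points,

$$|X_a^0|\le q/\sqrt2,\qquad |Y_a^0|\le s^2q/\sqrt2,\qquad |\psi_e^0|=sq/\sqrt2 .$$

Let $\zeta$ be the maximum of $|\psi_\odot|$ on $[0,x]$. The equation for $\xi$ gives $|\psi_e-\psi_e^0|\le gx\zeta$. It also gives $|\psi_e(y)|\le q+gy$ for all $y$, and hence $\zeta\le\sqrt{1-s^2}+gx(q+gx/2)$. Equations (A.4) and (A.5) with $D=0$ now yield

$$|K-K^0|\le\left(\frac q{\sqrt2}+\frac{g^2x'^2}2\right)gx+\frac{g^2x'^2s^2q}{\sqrt2}+2gx'\zeta\left(\frac{sq}{\sqrt2}+gx\zeta\right).$$

Here $gL=rq\phi\le0.453\,q$. After division by $s^2q^2$, the bound increases with $q$ and decreases with $s$, so we may set $q=1/3$ and $s^2=0.427$. It is then below 0.93 at $x=L/2$ and below 0.85 at $x=5L/6$. Both values are less than $|c|$, so $K$ has opposite signs at the two points. ∎

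## Appendix C. Proof of Theorem 3

We use the switching argument of optimal control, which has been applied to minimum-time problems for two-level systems [15] and to plane curves with curvature of one sign [16]. A related representation of two-level evolution by spherical curves appears in Ref. [17].

**A curve on the sphere.** Let $O(x)$ be the rotation of the Bloch sphere, with angular velocity $(m,0,u)$. Put $\boldsymbol\gamma=O^Te_z$, $\boldsymbol\tau=O^Te_y$, and $\boldsymbol\nu=O^Te_x$. Then

$$\boldsymbol\gamma'=m\boldsymbol\tau,\qquad \boldsymbol\tau'=-m\boldsymbol\gamma+u\boldsymbol\nu,\qquad p=\tfrac14|\boldsymbol\gamma(L)-\boldsymbol\gamma(0)|^2 .$$

For constant $u>0$, the curve turns to the right along a circle of angular radius $\vartheta=\arctan(m/u)$.

A variation of $u$ moves the end point by $-\int\delta u(x)\,\boldsymbol\gamma(x)\times\boldsymbol\gamma(L)\,dx$. Consequently

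$$\frac{\delta p}{\delta u(x)}=-\frac12j(x),\qquad j(x)=\mathbf J\cdot\boldsymbol\gamma(x),\qquad \mathbf J=\boldsymbol\gamma(0)\times\boldsymbol\gamma(L). \tag{C.1}$$

Extremizers exist, because the band is weak-* compact and the uniformly convergent Dyson series makes $p$ weak-* continuous. Constant profiles show that $p_{\max}>0$ and $p_{\min}<1$.

**Form of the extremizers.** Let $u_1>0$, and take an extremizer with $0<p<1$, so that $\mathbf J\ne0$. By Eq. (C.1), a maximizer has $u=u_1$ almost everywhere on $\{j>0\}$ and $u=u_2$ on $\{j<0\}$. For a minimizer, the two values are exchanged.

The zeros of $j$, which include $0$ and $L$, are the points where the curve meets the great circle through its ends. They are isolated. Indeed, at a double zero $\mathbf J$ is parallel to $\boldsymbol\nu$, so $j''=m(u\,\mathbf J\cdot\boldsymbol\nu-mj)$ has a fixed sign nearby. The curve therefore consists of finitely many circular arcs that begin and end on the great circle.

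Each arc meets the great circle at equal angles at its two ends. A tangency would make every arc a full circle and give $p=0$. Hence all crossings are transversal, and the two densities alternate. Since $\boldsymbol\tau$ is continuous, all $u_1$ arcs make the same angle $\alpha\in(0,\pi)$ with their chords, and all $u_2$ arcs make the angle $\pi-\alpha$.

For a layer of length $t$ with chord angle $\alpha$ and half-chord $\ell$, Napier's rules give

$$\tan\alpha=\cos\vartheta\,\tan(\omega t/2),\qquad \tan\ell=\tan\vartheta\,\sin\alpha . \tag{C.2}$$

These are the functions (9). They satisfy $t_i(\pi-\alpha)=T_i-t_i(\alpha)$, $\ell_i(\pi-\alpha)=\ell_i(\alpha)$, and

$$d\ell_i=\tfrac12m\cos\alpha\;dt_i. \tag{C.3}$$

Orient the great circle by $\mathbf J$. Since the curve turns right, arcs on its left side ($j>0$) advance along it by $2\ell_i$, and arcs on its right side go back by $2\ell_i$. With $n_i$ layers of $u_i$, where $|n_1-n_2|\le1$, we obtain

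$$L=n_1t_1(\alpha)+n_2\,[T_2-t_2(\alpha)],\qquad p=\sin^2\Lambda,\qquad \Lambda=n_1\ell_1-n_2\ell_2. \tag{C.4}$$

By the definition of $\mathbf J$, the net advance lies in $(0,\pi)$ modulo $2\pi$. Thus $\sin2\Lambda>0$ at a maximizer and $\sin2\Lambda<0$ at a minimizer.

**Part (a).** The lower bound is the classical chord comparison of Schwarz and Schur (see Ref. [18]). Since $|\boldsymbol\tau'|\le\omega_2$ and $\omega_2L\le2\pi$,

$$2\sqrt p\ge m\int_0^L\boldsymbol\tau(x)\cdot\boldsymbol\tau(L/2)\,dx\ge m\int_0^L\cos[\omega_2(x-L/2)]\,dx=2\sqrt{p_c(u_2)} .$$

The curve has length $mL\le\pi$, so $p\le\sin^2(mL/2)=p_c(0)$, with equality only for $u=0$. This settles the case $u_1\le0$ and shows that $p_{\max}<1$ for $u_1>0$.

In the latter case, write the chord angle of a layer as $\alpha(t,u)=\arg[\cos\varphi+\mathrm i(u/\omega)\sin\varphi]$, with $\varphi=\omega t/2$. For $\mu=mt/2\le\pi/2$, the derivative $\partial_u\alpha$ has the sign of

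$$\mu^2\sin\varphi\cos\varphi+(\varphi^2-\mu^2)\varphi .$$

This is positive for $\varphi\le\pi/2$. It is also positive for $\varphi>\pi/2$, because $\sin\varphi\cos\varphi\ge-(\varphi-\pi/2)$. Two adjacent layers with lengths $t+\tilde t\le T_2$ would therefore have

$$\alpha(t,u_1)+\alpha(\tilde t,u_2)<\alpha(t,u_2)+\alpha(T_2-t,u_2)=\pi ,$$

whereas this sum must equal $\pi$. So the maximizer has a single layer. Its value is $u_1$, since $u_2$ gives the minimum.

**Part (b).** Put $z=m\sin\alpha$. The difference $t_1'-t_2'$ has the sign of $u_1u_2-z^2$, so $t_1-t_2$ is strictly increasing. Each pair of adjacent layers is then longer than $T_2$, and $n=\min(n_1,n_2)\le N$. By hypothesis, $(n+1)u_1>nu_2$. This has two consequences.

First, both $(n+1)t_1-nt_2$ and $(n+1)t_2-nt_1$ are strictly increasing. For the former, this is immediate from Eq. (9). For the latter, the derivative has the sign of

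$$u_1u_2[(n+1)u_1-nu_2]+z^2[(n+1)u_2-nu_1]>0.$$

The roots in the theorem therefore exist and are unique on the stated ranges of $L$.

Second, for $z>0$,

$$n(\ell_1-\ell_2)=n\int_{u_1}^{u_2}\frac{z\,du}{u^2+z^2}\le\frac{u_1z}{u_1^2+z^2}<\arctan\frac{u_1}{z}=\frac\pi2-\ell_1. \tag{C.5}$$

Equation (C.4) leaves three families of candidates.

1. For $(n_1,n_2)=(n+1,n)$, the length increases with $\alpha$ from $nT_2$ to $(n+1)T_1$. By Eq. (C.5), $0<\Lambda<\pi/2$.

2. For $(n_1,n_2)=(n,n)$, the length also increases from $nT_2$, and again $0<\Lambda<\pi/2$. Families 1 and 2 both start at $\Lambda=0$ and obey $d\Lambda/dL=\frac12m\cos\alpha$, by Eq. (C.3). At equal length, family 1 has the smaller $\alpha$. It therefore has the larger $\Lambda$, and family 2 contains no maximizer.

3. For $(n_1,n_2)=(n,n+1)$, put $\beta=\pi-\alpha$. The length $nT_1+(n+1)t_2(\beta)-nt_1(\beta)$ increases from $nT_1$ to $(n+1)T_2$. This forces $n=N$ and $L>NT_1$. By Eq. (C.3), $-\Lambda=(N+1)\ell_2-N\ell_1$ increases from zero for $\beta<\pi/2$, and it is symmetric about $\pi/2$. Thus $0<-\Lambda\le\ell_2<\pi/2$.

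By the sign condition on $\sin2\Lambda$, a maximizer with $p<1$ belongs to family 1, and a minimizer with $p>0$ belongs to family 3. All these profiles are admissible. This proves Eq. (10) if $p_{\max}<1$, and Eq. (11) if $p_{\min}>0$. For $NT_2\le L\le NT_1$, a constant profile with oscillation length $L/N$ gives $p=0$.

It remains to exclude $p_{\max}=1$, and to exclude $p_{\min}=0$ when $L>NT_1$. Raise $u_1$ continuously to $u_2$. The hypotheses persist, as does the inequality $L>NT_1$, and both extrema vary continuously by Eq. (2). At the end, they equal $p_c(u_2)$, which is less than one, and positive if $L>NT_1$.

Whenever $p_{\max}<1$ along the way, Eq. (C.5) and compactness bound it uniformly away from one. Whenever $p_{\min}>0$, it equals the expression (11), which is continuous and positive on the closed interval of $u_1$, and hence uniformly positive. By continuity, neither extremum can take the excluded value. ∎
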